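\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Coronas of extensions]{Coronas of extensions of compact operators by compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(\kappa,D)$, with $\kappa$ an infinite cardinal and $D$ a separable unital $C^*$-algebra, such that $D$ is the corona of an essential extension of $\K(\ell_2(\kappa))$ by $\K(\ell_2)$. If $\kappa$ is the continuum $\cc$, then every $D$ occurs. If $\kappa<\cc$, then $D$ occurs exactly when it is scattered and there is a maximal almost orthogonal family of $\kappa$ projections. The case $\kappa=\cc$, $D=\C$ is a theorem of Ghasemi and Koszmider. Under the continuum hypothesis every unital $C^*$-algebra of density at most $\cc$ occurs, while consistently a commutative algebra of density $\omega_1$ does not.
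\end{abstract}

\maketitle

\section{Introduction}

An almost disjoint family of infinite subsets of $\N$ induces a locally compact space $\Psi$, in which $\N$ is a dense set of isolated points and the members of the family form a closed discrete set. In \cite{mrowka} Mr\'owka found a family of cardinality $\cc$ for which the remainder $\beta\Psi\setminus\Psi$ is a single point. This raised the question of which remainders are possible. Terasawa obtained all compact metric spaces without isolated points (\cite{terasawa}). In the Boolean version of the question, Baumgartner and Weese obtained all countable algebras and, under the continuum hypothesis (CH), all algebras of cardinality at most $\cc$ (\cite{bw}). Dow and Frankiewicz showed that consistently some algebra of cardinality $\omega_1$ is missing (\cite{df}).

The noncommutative counterpart of $C_0(\Psi)$ is a $C^*$-algebra $\A$ with a short exact sequence
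$$0\rightarrow \K(\ell_2)\rightarrow \A\rightarrow \K(\ell_2(\kappa))\rightarrow 0$$
in which $\K(\ell_2)$ is an essential ideal and $\kappa$ is infinite. We call such an $\A$ a \emph{$\kappa$-extension}. It is separably represented, type I and scattered, and its finite subsets can be approximated from finite dimensional subalgebras (Section 2.4 of \cite{gk}). The counterpart of the remainder is the corona $\M(\A)/\A$. Ghasemi and Koszmider constructed a $\cc$-extension whose corona is $\C$ (Theorem 6.1 of \cite{gk}). We know of no later work which prescribes the corona or lowers $\kappa$.

In this paper we do both. Call $\kappa$ \emph{admissible} if it is the cardinality of an infinite maximal almost orthogonal family of projections in $\B(\ell_2)$. Admissible cardinals lie between $\omega_1$ and $\cc$, the continuum is admissible, and it is consistent that there are many smaller ones (\cite{wofsey}). Our main result, Theorem \ref{main}, is proved in ZFC and says the following.
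\begin{quote}
\emph{A separable unital $C^*$-algebra $D$ is the corona of a $\kappa$-extension if and only if $\kappa$ is admissible and either $\kappa=\cc$ or $D$ is scattered.}
\end{quote}
So every separable unital $C^*$-algebra is the corona of a $\cc$-extension. Also, the obvious necessary condition for a $\kappa$-extension to have no nontrivial multipliers, the admissibility of $\kappa$, is sufficient.

Separability cannot be dropped in ZFC. Under CH the coronas of $\cc$-extensions are exactly the unital $C^*$-algebras of density at most $\cc$ (Theorem \ref{ch}). On the other hand, it is consistent that $\ell_\infty$, $\B(\ell_2)$ and a commutative algebra of density $\omega_1$ are not coronas of any $\kappa$-extension (Theorem \ref{failure}). We do not obtain a description of the nonseparable coronas when CH fails.

From \cite{gk}, which follows \cite{mrowka}, we take the use of maximal systems of almost matrix units and the operation of pairing. The gluing of Section 4 is a form of pairing. However, in \cite{gk} the unwanted multipliers are removed one at a time by a recursion of length $\cc$, with the help of the perfect set property. This is not available when $\kappa<\cc$. We remove all of them at once, by gluing finitely many systems. The proof under CH uses the method by which Farah, Hirshberg and Vignati embedded all $C^*$-algebras of density $\omega_1$ into the Calkin algebra (\cite{fhv}).

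The paper is organized as follows. Section 2 introduces complete systems, a basis-free form of maximal systems of almost matrix units. Section 3 describes their multipliers and gives the necessary conditions. In Section 4 we construct systems on which $D$ acts, and in Section 5 we eliminate multipliers. Section 6 contains the main theorem and Section 7 deals with nonseparable coronas.

The letters $H,H',H_i$ denote separable infinite dimensional Hilbert spaces, and $E,F,G,W,X$ arbitrary Hilbert spaces. We put $\Q(H,H')=\B(H,H')/\K(H,H')$, $\Q(H)=\Q(H,H)$ and $\Q=\Q(\ell_2)$. We write $\Sep(E)$ for the ideal of operators on $E$ with separable range, and $\theta_{y,x}$ for the operator $\langle\,\cdot\,,x\rangle y$. Unital algebras are nonzero, and unital subalgebras contain the unit of the ambient algebra. A \emph{$D$-module} is a Hilbert space with a unital representation of $D$, and a \emph{module map} is a bounded intertwiner.

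\section{Preliminaries}

\subsection{Scattered $C^*$-algebras}
A $C^*$-algebra $C$ is \emph{scattered} if all its self-adjoint elements have countable spectra. Equivalently, there is a continuous increasing chain of ideals $(I_\alpha)$, going from $\{0\}$ to $C$, such that each $I_{\alpha+1}/I_\alpha$ is isomorphic to the algebra of all compact operators on some Hilbert space (see Theorem 1.4 of \cite{scattered}). Quotients and extensions of scattered algebras are scattered, and so are their tensor products with $\K(\ell_2)$.

\subsection{Isometries in the Calkin algebra}

\begin{lemma}\label{compress}
Suppose that $C\subseteq\Q(H)$ is a separable unital subalgebra.
\begin{enumerate}
\item If $T\in\Q(\ell_2,H)$ is nonzero, then there is an isometry $v\in T\Q$ with $v^*Cv\subseteq\C1$.
\item If $\varphi_0,\varphi_1$ are states on $C$, then there are an isometry $v\in\Q(\ell_2,H)$ and a projection $p\in\Q\setminus\{0,1\}$ such that $v^*cv=\varphi_0(c)p+\varphi_1(c)(1-p)$ for all $c\in C$.
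\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_0=1,c_1,\dots$ be lifts of a dense subset of $C$. From weakly null sequences of unit vectors we can choose $v_n$ recursively so that $|\langle c_kv_m,v_n\rangle|$ and $|\langle c_kv_n,v_m\rangle|$ are less than $2^{-n}$ for $k,m<n$. Then $e_n\mapsto v_n$ defines a bounded operator $V$, and $V^*c_kV$ differs by a Hilbert--Schmidt operator from the diagonal operator with entries $\langle c_kv_n,v_n\rangle$. We let $v$ be the class of $V$.

For (1), lift $T$ and take the $v_n$ in an infinite dimensional spectral subspace on which $TT^*$ is bounded below. Pass to a subsequence along which all the diagonals converge. For (2), Glimm's lemma (1.4.11 of \cite{bo}) gives for each $\varphi_i$ an orthonormal sequence whose vector states converge to $\varphi_i$. Take the $v_n$ alternately from these two sequences.
\end{proof}

\subsection{Complete systems}
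A family of noncompact projections is \emph{almost orthogonal} if the products of its distinct members are compact. It is \emph{maximal} if no projection can be added to it.

\begin{definition}
A system on $H$ indexed by $E$ is a linear map $\sigma:E\to\Q(\ell_2,H)$ such that $\sigma(y)^*\sigma(x)=\langle x,y\rangle1$ for all $x,y\in E$. Its dimension is that of $E$. We write $T\perp\sigma(F)$ if $\sigma(x)^*T=0$ for all $x\in F$. The system is complete if $T=0$ is the only $T\in\Q(\ell_2,H)$ with $T\perp\sigma(E)$.
\end{definition}

The ranges of systems are exactly the closed subspaces of $\Q(\ell_2,H)$ in which all products $w^*v$ are scalars. We call them Hilbert spaces in $\Q(\ell_2,H)$, as in \cite{dr}.

If $(e_\xi)$ is an orthonormal basis of $E$, then the elements $\sigma(e_\eta)\sigma(e_\xi)^*$ lift to a system of almost matrix units in the sense of \cite{gk}. In particular the $\sigma(e_\xi)\sigma(e_\xi)^*$ lift to an almost orthogonal family of projections. Every such family arises in this way: choose isometries onto the ranges of its members. For a noncompact $T$ the operator $TT^*$ dominates a positive multiple of a noncompact projection. Hence the family is maximal if and only if $\sigma$ is complete. So an infinite $\kappa$ is admissible if and only if there is a complete system of dimension $\kappa$.

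\begin{lemma}\label{kernel}
Suppose that $\kappa$ is admissible and $b\in\Q(H)$ is positive. There is a system $\zeta$ on $H$, indexed by a space $W$ of dimension at most $\kappa$, such that $b\zeta(W)=\{0\}$, and such that $bT=0$ and $T\perp\zeta(W)$ together imply $T=0$.
\end{lemma}
\begin{proof}
Take a positive lift of $b$ and its spectral projections for the intervals $[1,\infty)$ and $[\frac1{k+1},\frac1k)$, $k\geq1$. Let $q_0,q_1,\dots$ be the noncompact ones. Then $bT=0$ if and only if $q_nT=0$ in $\Q(\ell_2,H)$ for all $n$. If there are finitely many $q_n$, then a system of dimension at most one, covering $1-\sum q_n$, is as required.

Otherwise, adding at most one dimension to each $q_n$, we may assume that $\sum q_n=1$ strongly. Let $(p_\xi)_{\xi<\kappa}$ be a maximal almost orthogonal family on $H$. After compact perturbations, the $p_n$ for $n<\omega$ are pairwise orthogonal (Lemma 2.4 of \cite{gk}) and have sum $1$. Conjugating the family by a unitary, we get $p_n=q_n$ for $n<\omega$. Now let $\zeta$ be given by isometries onto the $p_\xi$ for $\omega\le\xi<\kappa$.
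\end{proof}

\section{Multipliers of complete systems}

\begin{definition}
Let $\sigma,\sigma'$ be complete systems on $H,H'$ indexed by $E,E'$. Then $\Hom(\sigma,\sigma')$ is the set of all $t\in\B(E,E')$ for which there is $\hat t\in\Q(H,H')$ with
$$\sigma'(y)^*\,\hat t\,\sigma(x)=\langle tx,y\rangle1\qquad(x\in E,\ y\in E').$$
We put $\End(\sigma)=\Hom(\sigma,\sigma)$.
\end{definition}

Completeness gives $\hat t\sigma(x)=\sigma'(tx)$ and $\hat t^*\sigma'(y)=\sigma(t^*y)$, and shows that $\hat t$ is unique. Hence the spaces $\Hom$ are closed under linear combinations, adjoints and composition. The algebra $\End(\sigma)$ is the image of the $C^*$-algebra $\{T\in\Q(H):\sigma(E)^*T\sigma(E)\subseteq\C1\}$ under the injective $*$-homomorphism $\hat t\mapsto t$. So it is a unital $C^*$-algebra and $\|\hat t\|=\|t\|$. It contains $\K(E)$, since $\hat\theta_{y,x}=\sigma(y)\sigma(x)^*$.

For any system $\sigma$, let $J(\sigma)\cong\K(E)$ be the closed span of the elements $\sigma(y)\sigma(x)^*$, and let $\A(\sigma)$ be its preimage in $\B(H)$. The multiplier algebra of $\A(\sigma)$ is its idealizer in $\B(H)$. A \emph{quasi-multiplier} is an operator $T\in\B(H)$ with $\A(\sigma)T\A(\sigma)\subseteq\A(\sigma)$.

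\begin{proposition}\label{extensions}
Up to isomorphism, the $\kappa$-extensions are the algebras $\A(\sigma)$ for systems $\sigma$ of dimension $\kappa$.
\begin{enumerate}
\item If $\sigma$ is complete, then the multipliers and the quasi-multipliers of $\A(\sigma)$ are both exactly the lifts of the elements $\hat t$ for $t\in\End(\sigma)$. The corona is $\End(\sigma)/\K(E)$.
\item If $\sigma$ is not complete, then the corona contains a copy of $\Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
A $\kappa$-extension is the preimage of $j[\K(E)]$ for an embedding $j:\K(E)\to\Q$, where $E=\ell_2(\kappa)$. Fix a unit vector $x_0$ and an isometry $v\in\Q$ with $vv^*=j(\theta_{x_0,x_0})$. Then $\sigma(x)=j(\theta_{x,x_0})v$ is a system with $J(\sigma)=j[\K(E)]$. The converse is clear.

(1) Each $\hat t$ multiplies $J(\sigma)$ into itself. If $J(\sigma)TJ(\sigma)\subseteq J(\sigma)$, then $\sigma(y)^*T\sigma(x)\in\sigma(x_0)^*J(\sigma)\sigma(x_0)=\C1$ for all $x,y$. So $T=\hat t$ for some $t$.

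(2) There is a nonzero projection $p\in\Q(H)$ annihilating $J(\sigma)$. The corner $p\Q(H)p\cong\Q$ then embeds into the corona.
\end{proof}

The following lemma is our main tool for analyzing multipliers.

\begin{lemma}\label{normal}
Suppose that $\sigma$ is a complete system indexed by $E$, that $C\subseteq\End(\sigma)$ is a separable unital subalgebra and that $\varphi$ is a state on $C$. Then there are $x_n\in E$ such that
$$\varphi(c)=\sum_n\langle cx_n,x_n\rangle\qquad(c\in C).$$
If $\varphi$ vanishes on $C\cap\K(E)$ and $F\subseteq E$ is a separable subspace, then the $x_n$ can be chosen orthogonal to $F$.
\end{lemma}
\begin{proof}
By Lemma \ref{compress} (2) there is an isometry $v$ with $v^*\hat cv=\varphi(c)1$ for $c\in C$. By completeness $a=v^*\sigma(z)\neq0$ for some unit vector $z$. Take a state $f$ on $\Q$ with $f(a^*a)>0$ and define $x\in E$ by
$$\langle x,y\rangle=f(\sigma(y)^*va)\qquad(y\in E).$$
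Then $\langle x,z\rangle>0$, so $x\ne0$. Moreover
$$|\langle cx,y\rangle|=|f(\sigma(y)^*\hat cva)|\le\|y\|\,\|\hat cv\|=\|y\|\,\varphi(c^*c)^{1/2}.$$
Thus every nonzero positive functional on $C$ dominates a nonzero vector functional. Subtract vector functionals from $\varphi$ by transfinite recursion, as long as the remainder is nonzero. Their norms sum to at most $1$, so the recursion stops at a countable stage.

For the last part, enlarge $F$ to a separable $C$-invariant closed subspace. Then $\K(F)$ is an ideal of $C+\K(F)\subseteq\End(\sigma)$, and $\varphi$ extends to a state of this algebra vanishing on $\K(F)$. Apply the first part to the extension.
\end{proof}

\begin{corollary}\label{small}
If $\sigma$ is a complete system of dimension less than $\cc$, then $\End(\sigma)$ is scattered.
\end{corollary}
\begin{proof}
Let $t\in\End(\sigma)$ be self-adjoint. Lemma \ref{normal}, applied to the characters of $C^*(1,t)$, shows that every point of the spectrum of $t$ is an eigenvalue. So the spectrum is a compact set of reals of cardinality less than $\cc$, and hence it is countable.
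\end{proof}

\begin{lemma}\label{bicommutant}
Suppose that $\sigma$ is a complete system indexed by $E$ and $D\subseteq\End(\sigma)$ is a separable unital subalgebra. If $r\in\End(\sigma)$ belongs to $D''+\Sep(E)$, then $r\in D+\K(E)$.
\end{lemma}
\begin{proof}
Take $d\in D''$ such that $r-d$ has separable range $F$, and put $C=C^*(D,r)$. If $r\notin D+\K(E)$, then there is a bounded functional $\psi$ on $C$ which vanishes on the closed subspace $D+(C\cap\K(E))$ but not at $r$. It is a linear combination of four states vanishing on $C\cap\K(E)$. By Lemma \ref{normal} it extends to a normal functional on $\B(E)$ given by vectors orthogonal to $F$. So $\psi(r)=\psi(d)$. A normal functional vanishing on $D$ vanishes on $D''$, which is a contradiction.
\end{proof}

\section{Gluing and invariant systems}

\subsection{Operations on systems}
Identify each $\ell_2^m$ with $\ell_2$ by a fixed unitary. We use the following operations on complete systems.
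\begin{itemize}
\item The \emph{sum} $\sigma_1\oplus\sigma_2$ is the system on $H_1\oplus H_2$, indexed by $E_1\oplus E_2$, which sends $(x,y)$ to the column with entries $\sigma_1(x)$ and $\sigma_2(y)$.
\item If $\tau$ is a system on $\ell_2$ indexed by $X$, then the \emph{refinement} $\sigma\cdot\tau$ is the system on $H$, indexed by $E\otimes X$, which sends $x\otimes y$ to $\sigma(x)\tau(y)$.
\item If $\sigma_1,\dots,\sigma_m$ are all indexed by $E$, then their \emph{gluing} $\bigwedge_i\sigma_i$ is the system on $\bigoplus_iH_i$, indexed by $E$, which sends $x$ to the diagonal matrix with entries $\sigma_i(x)$.
\item If $u:E'\to E$ is unitary, then the \emph{reindexing} $\sigma u$ sends $x\in E'$ to $\sigma(ux)$.
\end{itemize}

\begin{lemma}\label{operations}
These operations produce complete systems, and the following hold.
\begin{enumerate}
\item The off-diagonal corners of an element of $\End(\sigma_1\oplus\sigma_2)$ belong to $\Hom(\sigma_1,\sigma_2)$ and $\Hom(\sigma_2,\sigma_1)$.
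\item If $t\in\End(\sigma)$, then $t\otimes1\in\End(\sigma\cdot\tau)$, witnessed by the same $\hat t$.
\item $\Hom(\bigwedge_{i\le m}\sigma_i,\bigwedge_{i\le m}\sigma_i')=\bigcap_{i\le m}\Hom(\sigma_i,\sigma_i')$.
\item $t\in\Hom(\rho,\sigma u)$ if and only if $ut\in\Hom(\rho,\sigma)$. Also $\End(\sigma u)=u^*\End(\sigma)u$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T$ is orthogonal to a sum or a gluing, then its $i$-th row is orthogonal to the range of $\sigma_i$, so $T=0$. For a refinement use the completeness of $\tau$ and then that of $\sigma$. For (3), if a matrix $(T_{ik})$ witnesses that $t$ belongs to the left side, then $T_{ii}$ witnesses that $t\in\Hom(\sigma_i,\sigma_i')$. Conversely, take the diagonal matrix of the witnesses. The other clauses follow directly from the definitions.
\end{proof}

\subsection{Invariant systems}

\begin{definition}
A $D$-system is a complete system $\sigma$ on a $D$-module $H$, indexed by a $D$-module $E$, such that $d\sigma(x)=\sigma(dx)$ for all $d\in D$ and $x\in E$.
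\end{definition}

In this case $D$ acts on $E$ by elements of $\End(\sigma)$. The four operations preserve $D$-systems, provided that $u$ is a module map. Here and below, $D$ acts on tensor products through the first factor.

\begin{lemma}\label{existence}
Suppose that $\kappa$ is admissible, $C$ is a separable unital $C^*$-algebra and either $\kappa=\cc$ or $C$ is scattered. Then on every $C$-module $H$ there is a $C$-system of dimension at most $\kappa$.
\end{lemma}
\begin{proof}
Replace $C$ by its image in $\Q(H)$. We need a Hilbert space in $\Q(\ell_2,H)$, of dimension at most $\kappa$, which is invariant under left multiplication by $C$ and to which no nonzero $T$ is orthogonal.

If $\kappa=\cc$, take a maximal invariant Hilbert space. Suppose that $T\ne0$ is orthogonal to it, and let $v$ be as in Lemma \ref{compress} (1). The closure of $Cv$ is an invariant Hilbert space orthogonal to the given one, contradicting maximality.

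Now let $C$ be scattered, with a chain $(I_\alpha)$ as in Section 2.1. The chain is countable, as $C$ is separable. Lift a minimal projection of $I_{\alpha+1}/I_\alpha$ to a positive contraction $h_\alpha\in I_{\alpha+1}$. Then $h_\alpha^2-h_\alpha\in I_\alpha$ and $h_\alpha Ch_\alpha\subseteq\C h_\alpha+I_\alpha$. Let $b_\alpha$ be the sum of $1-h_\alpha$ and a strictly positive element of $I_\alpha$. Thus $b_\alpha T=0$ if and only if $h_\alpha T=T$ and $I_\alpha T=\{0\}$. Let $\zeta_\alpha$, indexed by $W_\alpha$, be given by Lemma \ref{kernel} for $b_\alpha$.

For $c\in C$, the element $\zeta_\alpha(y)^*c\zeta_\alpha(x)=\zeta_\alpha(y)^*h_\alpha ch_\alpha\zeta_\alpha(x)$ is a scalar. For $\beta<\alpha$ we have $\zeta_\alpha(y)^*c\zeta_\beta(x)=0$, because $ch_\beta\in I_\alpha$. So the closed span of all the sets $C\zeta_\alpha(W_\alpha)$ is an invariant Hilbert space of dimension at most $\kappa$.

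Let $T$ be orthogonal to this space. We show by induction that $I_\alpha T=\{0\}$, which gives $T=0$. Limit steps are clear. Suppose that $I_\alpha T=\{0\}$ and $c\in C$. Then $b_\alpha h_\alpha cT=0$ and $h_\alpha cT\perp\zeta_\alpha(W_\alpha)$, so $h_\alpha cT=0$. The ideal $I_{\alpha+1}$ is generated by $I_\alpha$ and $h_\alpha$, so $I_{\alpha+1}T=\{0\}$.
\end{proof}

For the rest of this section and in Section 5, fix an admissible $\kappa$ and a separable unital $D$ such that $\kappa=\cc$ or $D$ is scattered. Fix also a complete system $\tau$ on $\ell_2$ indexed by $X=\ell_2(\kappa)$. Let $\iota_j:H\to H\otimes\ell_2$ be the isometry $h\mapsto h\otimes e_j$, for $j\in\N$.

\begin{lemma}\label{basic}
There are a $D$-system $\sigma$ on some $H$, indexed by $E$, and a $D$-system $\gamma$ on $H\otimes\ell_2$, indexed by $G=(E\otimes\ell_2)\oplus W$, such that:
\begin{enumerate}
\item $\gamma(x\otimes e_j)=\iota_j\sigma(x)$ and $\iota_j^*\gamma(w)=0$ for all $x\in E$, $w\in W$ and $j\in\N$;
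\item $E$ is a faithful module of dimension $\kappa$, and $W\cong E$ as modules;
\item every $D$-module of dimension $\kappa$ which contains a copy of $E$ is isomorphic to $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a faithful $D$-module of infinite multiplicity, and let $C=D\otimes(\K(\ell_2)+\C1)$ act on $H\otimes\ell_2$. Then $C$ embeds into $\Q(H\otimes\ell_2)$, and $C$ is scattered if $D$ is. Let $\gamma_0$ be a $C$-system on $H\otimes\ell_2$ given by Lemma \ref{existence}.

The matrix units $1\otimes e_{ij}$ decompose its index space as $(E_0\otimes\ell_2)\oplus W_0$. Here $E_0$ is the range of $1\otimes e_{00}$, and $W_0$ is the subspace annihilated by $1\otimes\K(\ell_2)$. Put $\sigma_0(x)=\iota_0^*\gamma_0(x)$ for $x\in E_0$. Then (1) holds for $\sigma_0$ and $\gamma_0$. If $T\perp\sigma_0(E_0)$, then $\iota_0T$ is orthogonal to the range of $\gamma_0$, so $\sigma_0$ is complete. Put $\sigma=\sigma_0\cdot\tau$ and $\gamma=\gamma_0\cdot\tau$, so that $E=E_0\otimes X$ and $W=W_0\otimes X$.

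A state $\varphi$ on $D$ extends to a state on $C$ with value $1$ at $1\otimes e_{00}$, and also to one vanishing on $1\otimes\K(\ell_2)$. By Lemma \ref{normal}, $\varphi$ is a sum of vector functionals from $E_0$, and also a sum of vector functionals from $W_0$. So every cyclic $D$-module embeds into both $E_0\otimes\ell_2$ and $W_0\otimes\ell_2$. Hence every $D$-module of dimension at most $\kappa$ embeds into both $E$ and $W$. Now (2) and (3) follow from the Schr\"oder--Bernstein theorem for representations.
\end{proof}

\section{Eliminating multipliers}

Let $\sigma,\gamma,E,W,G$ be as in Lemma \ref{basic}. Call an algebra of operators on a $D$-module \emph{realizable} if it equals $\End(\rho)$ for a $D$-system $\rho$ indexed by this module. By Lemma \ref{operations} (3) and (4), the class of realizable algebras is closed under finite intersections and under conjugation by module unitaries.

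\begin{lemma}\label{thin}
There is a module map $\Gamma:E\to G$ with the following property. If $\rho$ is a complete system indexed by $E$, $t\in\B(E)$ and $\Gamma t\in\Hom(\rho,\gamma)$, then $t$ is compact.
\end{lemma}
\begin{proof}
Write $E$ as a sum of cyclic, and hence separable, submodules $E_\xi$ for $\xi<\kappa$, with projections $p_\xi$. Since $\kappa\le\cc$, we can choose distinct $z_\xi\in[0,\frac12]$. Put
$$Z=\sum_\xi z_\xi p_\xi,\qquad\Gamma x=\sum_{j\in\N}Z^jx\otimes e_j.$$
The $j$-th coordinate map $G\to E$ belongs to $\Hom(\gamma,\sigma)$, as witnessed by $\iota_j^*$. So if $\Gamma t\in\Hom(\rho,\gamma)$, then $Z^jt\in\Hom(\rho,\sigma)$ for all $j\geq0$. It follows that $t^*f(Z)t\in\End(\rho)$ for all $f\in C([0,\frac12])$. Let $C$ be the separable unital algebra generated by these operators.

Suppose that $t$ is not compact. Take a state $\varphi$ on $C$ which vanishes on $C\cap\K(E)$ and satisfies $\varphi(t^*t)>0$. Then $f\mapsto\varphi(t^*f(Z)t)$ is a nonzero measure $\mu$. For any vectors $x_n$ representing $\varphi$ as in Lemma \ref{normal} we have
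$$\mu=\sum_\xi\Big(\sum_n\|p_\xi tx_n\|^2\Big)\delta_{z_\xi}.$$
So $\mu(\{z_\xi\})>0$ for some $\xi$. But Lemma \ref{normal} also allows us to choose the $x_n$ orthogonal to the separable space $t^*[E_\xi]$. This gives $\mu(\{z_\xi\})=0$, a contradiction.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $p$ is a projection on a $D$-module, and that its range and kernel are submodules isomorphic to $E$. Then there is a realizable algebra on this module whose elements commute with $p$ modulo the compact operators.
\end{lemma}
\begin{proof}
We may assume that the module is $E\oplus E$ and $p=1\oplus0$. Fix a module unitary $u_0:E\to G$. The operator $u_0^*\Gamma$ belongs to the commutant of $D$, so it is a linear combination of four unitaries of the commutant. Hence $\Gamma$ is a linear combination of module unitaries $u_1,\dots,u_4:E\to G$. Put
$$\rho_1=\bigwedge_{i=1}^4\gamma u_0,\qquad\rho_2=\bigwedge_{i=1}^4\gamma u_i.$$
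If $t\in\Hom(\rho_1,\rho_2)$, then $u_it\in\Hom(\gamma u_0,\gamma)$ for $1\le i\le4$ by Lemma \ref{operations}. So $\Gamma t\in\Hom(\gamma u_0,\gamma)$, and $t$ is compact by Lemma \ref{thin}. Taking adjoints, we see that $\Hom(\rho_2,\rho_1)$ also consists of compact operators. Thus $\End(\rho_1\oplus\rho_2)$ is as required.
\end{proof}

Lemma \ref{commute} imposes commutation with finitely many operators. The next lemma imposes commutation with all of $1\otimes\B(X)$, modulo operators of separable range. We obtain it by comparing two systems which agree on $W$.

\begin{lemma}\label{tensor}
There is a realizable algebra on $E\otimes X$ which is included in
$$\B(E)\otimes1+\Sep(E\otimes X).$$
\end{lemma}
\begin{proof}
Fix a module unitary $u:E\to E\otimes X$ and put $\sigma'=(\sigma\cdot\tau)u$. This is a $D$-system on $H$ indexed by $E$. Define $\gamma'$ on $G$ by
$$\gamma'(x\otimes e_j)=\iota_j\sigma'(x)\quad(x\in E,\ j\in\N),\qquad\gamma'(w)=\gamma(w)\quad(w\in W).$$
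Since $\sigma$ and $\sigma'$ are both complete, we have
$$T\perp\gamma(E\otimes\ell_2)\iff\iota_j^*T=0\text{ for all }j\in\N\iff T\perp\gamma'(E\otimes\ell_2).\leqno(*)$$
It follows that $\gamma'$ is also a $D$-system.

Identify $W$ with $E\otimes e_{-1}$, so that $G=E\otimes L$ for $L=\ell_2(\N\cup\{-1\})$. Let $s_1$ be the symmetry of $L$ which exchanges $e_{2k-1}$ and $e_{2k}$ for all $k\ge0$. Let $s_2$ be the one which fixes $e_{-1}$ and exchanges $e_{2k}$ and $e_{2k+1}$ for all $k\geq 0$. The algebra generated by the projections $e_{-1,-1}$, $(1+s_1)/2$ and $(1+s_2)/2$ contains all matrix units of $L$. Apply Lemma \ref{commute} to these three projections tensored with $1_E$. Let $\R$ be the intersection of the three resulting algebras with $\End(\gamma)$ and $\End(\gamma')$. It is realizable.

Fix $r\in\R$ and write it as a matrix $(r_{ij})_{i,j\geq-1}$ over $\B(E)$. It commutes with all $1\otimes e_{ij}$ modulo the compact operators. So $r_{ij}$ is compact for $i\neq j$, and each $k_j=r_{jj}-r_{00}$ is compact. In particular
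$$r-r_{00}\otimes1\in\Sep(G).\leqno(**)$$
Subtracting a compact operator, we may assume that $W$ reduces $r$. Let $R,R'\in\Q(H\otimes\ell_2)$ witness that $r\in\End(\gamma)$ and $r\in\End(\gamma')$, respectively.

\smallskip
\noindent{\bf Claim.} $\|(R-R')\iota_j\|\to0$ as $j\to\infty$.

\smallskip
\noindent{\it Proof of the Claim.} Otherwise there are $\varepsilon>0$, indices $j_0<j_1<\dots$ and unit vectors $h_k\in H$ such that a fixed lift of $R-R'$ sends each $h_k\otimes e_{j_k}$ to a vector of norm greater than $\varepsilon$. Let $v$ be the class of the isometry $e_k\mapsto h_k\otimes e_{j_k}$. Then $(R-R')v\neq0$, and $\iota_j^*v=0$ for all $j$.

By $(*)$, $v$ is orthogonal to $\gamma(E\otimes\ell_2)$ and to $\gamma'(E\otimes\ell_2)$. Since $r^*$ preserves $E\otimes\ell_2$, we get $Rv\perp\gamma(E\otimes\ell_2)$ and $R'v\perp\gamma'(E\otimes\ell_2)$. Using $(*)$ again, $(R-R')v\perp\gamma(E\otimes\ell_2)$. For $w\in W$ we have $R^*\gamma(w)=\gamma(r^*w)=R'^*\gamma(w)$, so also $(R-R')v\perp\gamma(W)$. This contradicts the completeness of $\gamma$ and proves the claim.

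\smallskip
For $j\in\N$, the element $\iota_j^*R\iota_j$ witnesses that $r_{jj}\in\End(\sigma)$. By Lemma \ref{operations} it also witnesses that $u^*(r_{jj}\otimes1)u\in\End(\sigma')$. The element $\iota_j^*R'\iota_j$ witnesses that $r_{jj}\in\End(\sigma')$. As $t\mapsto\hat t$ is isometric on $\End(\sigma')$, the claim gives
$$\|r_{jj}\otimes1-uk_ju^*-ur_{00}u^*\|=\|u^*(r_{jj}\otimes1)u-r_{jj}\|\to0.$$
The algebra $\B(E)\otimes1+\K(E\otimes X)$ is closed, so it contains $ur_{00}u^*$. Together with $(**)$, this shows that
$$(u\otimes1)\R(u\otimes1)^*\subseteq\B(E)\otimes1\otimes1+\Sep(E\otimes X\otimes L).$$
It remains to identify $X\otimes L$ with $X$.
\end{proof}

\section{The final construction}

We pass through the following upper bounds for a realizable algebra on $E\otimes X$:
$$\B(E)\otimes1+\Sep\ \xrightarrow{\ \text{gluing}\ }\ D''\otimes1+\Sep\ \xrightarrow{\ \text{Lemma \ref{bicommutant}}\ }\ D\otimes1+\K.$$

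\begin{theorem}\label{main}
Suppose that $\kappa$ is an infinite cardinal and $D$ is a separable unital $C^*$-algebra. The following are equivalent:
\begin{enumerate}
\item There is an essential extension $\A$ of $\K(\ell_2(\kappa))$ by $\K(\ell_2)$ such that $\M(\A)/\A$ is $*$-isomorphic to $D$.
\item There is a maximal almost orthogonal family of $\kappa$ projections in $\B(\ell_2)$, and either $\kappa=\cc$ or $D$ is scattered.
\end{enumerate}
Moreover, $\A$ can be chosen so that $\M(\A)=\A+D$ for a unital copy of $D$ with $\A\cap D=\{0\}$, and so that all its quasi-multipliers are multipliers.
\end{theorem}
\begin{proof}
Assume (1) and write $\A=\A(\sigma)$. Since $\Q$ is not separable, $\sigma$ is complete by Proposition \ref{extensions}. So $\kappa$ is admissible. If $\kappa<\cc$, then $D$ is a quotient of $\End(\sigma)$, which is scattered by Corollary \ref{small}.

Assume (2). Let $E$ be as in Lemma \ref{basic}, and let $\R$ be the algebra from Lemma \ref{tensor}. The unit ball of $\B(E)$ has weight at most $\kappa$ in the strong topology. So the unitary group of the commutant $D'\subseteq\B(E)$ has a strongly dense subset of cardinality at most $\kappa$ which contains $1$. List it as $(c_\xi)_{\xi<\kappa}$, repeating each element uncountably many times. Then $V=\bigoplus_\xi c_\xi$ is a module unitary on $E\otimes X$. Hence there is a $D$-system $\rho$ with
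$$\End(\rho)=\R\cap V\R V^*.$$

Let $r\in\End(\rho)$. There are $a,b\in\B(E)$ such that $r-a\otimes1$ and $V^*rV-b\otimes1$ have separable ranges. Then $\bigoplus_\xi(c_\xi^*ac_\xi-b)$ has separable range, so $c_\xi^*ac_\xi=b$ for all but countably many $\xi$. Because of the repetitions, this holds for all $\xi$. Taking $c_\xi=1$ we get $a=b$, and therefore $a\in D''$. Lemma \ref{bicommutant} now gives
$$\End(\rho)=D\otimes1+\K(E\otimes X).$$

Put $\A=\A(\rho)$, which is a $\kappa$-extension. The space on which $\rho$ is a system is a $D$-module, and by Proposition \ref{extensions} both the multipliers and the quasi-multipliers of $\A$ form the algebra $\A+D$. If $d\in D$ acts as an element of $\A$, then $d\otimes1$ is compact. Since $E$ is faithful, $d=0$.
\end{proof}

\begin{corollary}
Every separable unital $C^*$-algebra is the corona of a $\cc$-extension. There is a $\kappa$-extension whose multiplier algebra is its unitization if and only if $\kappa$ is admissible.
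\end{corollary}

\section{Nonseparable coronas}

\subsection{The continuum hypothesis}
Let $\OO$ be the Cuntz algebra and let $B$ be a separable unital $C^*$-algebra. An \emph{approximation} over $B$ is a pair $(\pi,\sigma)$ such that:
\begin{itemize}
\item $\pi:B\to\Q$ is a unital $*$-homomorphism with a completely positive (c.p.) lift;
\item $\sigma$ is a system on $\ell_2$, indexed by a sum $E=E^0\oplus E^1$ of two separable $B$-modules, and $\pi(b)\sigma(x)=\sigma(bx)$;
\item no nonzero element of $B$ acts compactly on $E^0$, and the same holds for $E^1$.
\end{itemize}
One approximation \emph{extends} another if it extends $\pi$, $\sigma$ and both modules. Approximations exist: given $E$, identify $E\otimes\ell_2$ with $\ell_2$, and use $b\mapsto b\otimes1$ and $x\mapsto(h\mapsto x\otimes h)$.

We use Arveson's theorem that the unital c.p.\ maps from a separable algebra into $\Q$ which have c.p.\ lifts form a point-norm closed set (\cite{arveson}). Tensoring with $\OO$ in order to remove the obstruction in $\operatorname{Ext}$ is the idea of \cite{fhv}.

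\begin{lemma}\label{extend}
Suppose that $D_0$ is a unital subalgebra of a separable unital $D_1$, and put $B_i=D_i\otimes\OO$. Every approximation $(\pi,\sigma)$ over $B_0$ extends to one over $B_1$.
\end{lemma}
\begin{proof}
Let $C=B_0+\K(E)\subseteq\B(E)$, and let $q:C\to B_0\subseteq C$ be the quotient map. The formula $j(b+\theta_{y,x})=\pi(b)+\sigma(y)\sigma(x)^*$ defines a unital $*$-homomorphism $j:C\to\Q$. It is injective, since $j(c)\sigma(x)=\sigma(cx)$.

Let $(f_n)$ be an approximate unit of $\K(E)$ which is quasicentral for $C$ and consists of finite rank operators. The maps
$$c\mapsto j\big(f_n^{1/2}cf_n^{1/2}+(1-f_n)^{1/2}q(c)(1-f_n)^{1/2}\big)$$
converge to $j$. They have c.p.\ lifts, because the first summand factors through a matrix algebra and the second is a compression of $\pi q$. So $j$ has a c.p.\ lift, that is, it defines an invertible extension of $C$.

The invertible classes of unital essential extensions of $C$, up to conjugation by unitaries of $\Q$, form the group $KK^1(C,\C)$ (15.14.2 and Section 17.6 of \cite{blackadar}). By split exactness this group is $KK^1(\K(E),\C)\oplus KK^1(B_0,\C)$. It vanishes, as $\OO$ is $KK$-equivalent to $0$. Thus $j$ is conjugate, by a unitary of $\Q$, to the extension given by any faithful unital representation of $C$ on $\ell_2$ of infinite multiplicity.

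Extend each $E^i$ to a separable $B_1$-module $E_1^i$ on which no nonzero element acts compactly. Put $E_1=E_1^0\oplus E_1^1$ and $C_1=B_1+\K(E_1)$. Then $C$ is naturally a unital subalgebra of $C_1$. Apply the previous paragraph to the restriction of a faithful unital representation of $C_1$ on $\ell_2$ of infinite multiplicity. We obtain an extension $j_1:C_1\to\Q$ of $j$ with a c.p.\ lift. Fix a unit vector $x_0\in E$, and take $\pi_1=j_1|B_1$ and $\sigma_1(x)=j_1(\theta_{x,x_0})\sigma(x_0)$.
\end{proof}

\begin{theorem}\label{ch}
Assume CH. A unital $C^*$-algebra $D$ is the corona of a $\cc$-extension if and only if its density is at most $\cc$.
\end{theorem}
\begin{proof}
The condition is necessary, as $\M(\A)\subseteq\B(\ell_2)$. Conversely, write $D$ as the union of a continuous increasing chain $(D_\alpha)_{\alpha<\omega_1}$ of separable unital subalgebras. Put $B_\alpha=D_\alpha\otimes\OO$ and $B=D\otimes\OO$, and enumerate $\Q$ as $(T_\alpha)_{\alpha<\omega_1}$. We construct increasing approximations $(\pi_\alpha,\sigma_\alpha)$ over $B_\alpha$, indexed by $E_\alpha$.

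At limit stages we take closures of unions. The limit homomorphism has a c.p.\ lift: extend the earlier lifts by the injectivity of $\B(\ell_2)$, and apply Arveson's theorem.

Given an approximation $(\pi,\sigma)$ over $B_\alpha$, call an isometry $v\in\Q$ \emph{available} if it is orthogonal to the range of $\sigma$ and $v^*\pi[B_\alpha]v\subseteq\C1$. Such a $v$ can be \emph{adjoined}, by adding the closure of $\pi[B_\alpha]v$ to the module $E^0$. To pass from $\alpha$ to $\alpha+1$, perform the following steps in order.
\begin{enumerate}
\item If $T_\alpha\neq0$ and $T_\alpha\perp\sigma_\alpha(E_\alpha)$, adjoin an isometry $v\in T_\alpha\Q$. It exists by Lemma \ref{compress} (1).
\item If there is now an available $v$ with $v^*T_\alpha v\notin\C1$, adjoin one.
\item Extend the result over $B_{\alpha+1}$ by Lemma \ref{extend}.
\end{enumerate}
In the end we get a system $\sigma$ indexed by a $B$-module $E=E^0\oplus E^1$. No nonzero element of $B$ acts compactly on either summand. By (1) the system is complete, so its dimension is $\omega_1=\cc$. Clearly $B+\K(E)\subseteq\End(\sigma)$.

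We claim that equality holds. Otherwise take a self-adjoint $r\in\End(\sigma)$ outside $B+\K(E)$, and let $\hat r=T_\alpha$. By the Hahn--Banach theorem and the Jordan decomposition, there are states $\varphi_0,\varphi_1$ on $\End(\sigma)$ which vanish on $\K(E)$, agree on $B$ and differ at $r$. Apply Lemma \ref{compress} (2) to their restrictions to $C^*(B_\alpha,\K(E_{\alpha+1}),r)$, viewed as a subalgebra of $\Q$. The resulting isometry $v$ was available in step (2) at stage $\alpha$, and $v^*T_\alpha v\notin\C1$. So an isometry with this property belongs to $\sigma(E)$, which contradicts $r\in\End(\sigma)$.

It remains to remove $\OO$. Let $u_1,\dots,u_m$ be unitaries generating $\OO$. Let $V_i$ act as $1\otimes u_i$ on $E^0$ and as the identity on $E^1$. By Lemma \ref{operations} there is a complete system $\rho$ with
$$\End(\rho)=\End(\sigma)\cap\bigcap_{i\le m}V_i\End(\sigma)V_i^*.$$
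This algebra contains $D\otimes1+\K(E)$. Suppose that $b\in B$ belongs to it, so that $V_i^*bV_i-b_i$ is compact for some $b_i\in B$. Restricting to $E^1$ gives $b_i=b$. Restricting to $E^0$ then shows that $b$ commutes with $1\otimes u_i$. Hence $(f\otimes\mathrm{id})(b)$ is central in $\OO$, and so scalar, for every state $f$ on $D$. This means that $b\in D\otimes1$. Therefore the corona of $\A(\rho)$ is $D$.
\end{proof}

\subsection{A consistent counterexample}
Call a sequence $(\nu_k)$ of positive measures on $\N$ of norm at most one \emph{escaping} if $\nu_k(\{n\})\to0$ for each $n$. A set $Y\subseteq\N$ \emph{resolves} it if
$$\liminf_k\nu_k(Y)=\liminf_k\nu_k(\N\setminus Y)=0.$$
As usual, $\mathfrak b>\omega_1$ means that any $\omega_1$ functions in $\N^\N$ are eventually dominated by a single function. The next proof is a rank argument in the style of \cite{bd}.

\begin{lemma}\label{model}
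It is consistent with ZFC that $\mathfrak b>\omega_1$ and there are sets $Y_\alpha\subseteq\N$, for $\alpha<\omega_1$, such that every escaping sequence is resolved by some $Y_\alpha$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the Polish space of escaping sequences in which each $\nu_k$ is rational-valued and has finite support included in $[k,\infty)$. Every escaping sequence has a subsequence which is asymptotic in norm to a member of $\mathcal Z$. So it is enough to resolve the members of $\mathcal Z$.

On $\wp(\N)\times\mathcal Z$, the relation ``$Y$ does not resolve $(\nu_k)$'' is the increasing union over $m\geq1$ of the closed relations
$$\forall k\geq m\ \ \nu_k(Y)\geq1/m\quad\text{or}\quad\forall k\geq m\ \ \nu_k(\N\setminus Y)\geq1/m.$$
For a fixed $(\nu_k)$, each of these defines a nowhere dense set of $Y$. Call a forcing \emph{good} if for every name for a member of $\mathcal Z$ there are countably many escaping sequences such that every ground model $Y$ resolving all of them is forced to resolve the named one. For relations of the above form, finite support iterations of good ccc forcings are good (\cite{js}; see also Section 6.4 of \cite{bj}).

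Consider the tree version of Hechler forcing. A condition is a subtree of $\N^{<\N}$ with a stem $s$, in which every node extending $s$ has cofinitely many immediate successors. Conditions with the same stem are compatible, and the generic branch is dominating. We show that this forcing is good.

Fix a name $(\dot\nu_n)$ for a member of $\mathcal Z$, and fix $n$. A node $s$ has rank $0$ if some condition with stem $s$ decides $\dot\nu_n$. Otherwise its rank is the least $\beta$ such that infinitely many $s^\frown k$ have rank less than $\beta$. Every node has a rank. Indeed, otherwise nodes without rank would form a condition with no extension deciding $\dot\nu_n$.

Define measures $\lambda^n_s$, concentrated on $[n,\infty)$, by recursion on the rank. In rank $0$, let $\lambda_s^n$ be the decided value. Otherwise choose an infinite set $K_s^n$ such that the nodes $s^\frown k$ for $k\in K^n_s$ have smaller rank and the measures $\lambda^n_{s^\frown k}$ converge pointwise along $K_s^n$. Let $\lambda^n_s$ be their limit. Suppose that $Y$ resolves the countably many escaping sequences
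$$(\lambda^n_s)_{n\in\N}\qquad\text{and}\qquad\big((\lambda^n_{s^\frown k}-\lambda^n_s)^+\big)_{k\in K^n_s},$$
and let $Y'$ be $Y$ or its complement.

We claim that for every $\varepsilon>0$, every condition with stem $s$ has an extension forcing $\dot\nu_n(Y')<\lambda^n_s(Y')+\varepsilon$. This is clear in rank $0$. Otherwise $\lambda^n_{s^\frown k}(Y')<\lambda^n_s(Y')+\varepsilon/2$ for infinitely many $k\in K^n_s$. One such $s^\frown k$ belongs to the condition, and we apply the inductive hypothesis to it with $\varepsilon/2$. This proves the claim. Since $\liminf_n\lambda^n_s(Y')=0$ for all $s$, it is forced that $Y$ resolves $(\dot\nu_n)$.

Now iterate this forcing $\omega_2$ times with finite supports over a model of CH. In the extension $\mathfrak b>\omega_1$. By goodness and the Baire category theorem, the ground model subsets of $\N$ are as required.
\end{proof}

\begin{theorem}\label{failure}
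It is consistent with ZFC that there is a unital subalgebra $D_0\subseteq\ell_\infty\subseteq\B(\ell_2)$ of density $\omega_1$ such that no $C^*$-algebra $D$ with $D_0\subseteq D\subseteq\B(\ell_2)$ is the corona of a $\kappa$-extension, for any $\kappa$.
\end{theorem}
\begin{proof}
Work in the model of Lemma \ref{model}. Let $\chi_\alpha$ be the characteristic function of $Y_\alpha$, and let $D_0$ be generated by $1$, $c_0$ and all the $\chi_\alpha$. Suppose that $D$ as above is the corona of $\A(\sigma)$. The algebra $D$ has no uncountable family of nonzero orthogonal projections, so it contains no copy of $\Q$. Hence $\sigma$ is complete and $D\cong\End(\sigma)/\K(E)$.

Projections lift from this quotient, because a self-adjoint lift of a projection has countable spectrum. Let $p_\alpha,q_n\in\End(\sigma)$ be projections lifting $\chi_\alpha$ and $\chi_{\{n\}}$. Each $q_n$ has infinite rank, and $(p_\alpha-\chi_\alpha(n))q_n$ is compact. So $p_\alpha-\chi_\alpha(n)$ tends to zero along any orthonormal sequence in the range of $q_n$. Using $\mathfrak b>\omega_1$, we can choose one term $x_n$ from each of these sequences so that, for every $\alpha$,
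$$\|(p_\alpha-\chi_\alpha(n))x_n\|<2^{-n}\quad\text{for all but finitely many }n.$$
Let $P_\alpha$ and $S_n$ be lifts of $\hat p_\alpha$ and $\sigma(x_n)$. Then
$$\limsup_m\|(P_\alpha-\chi_\alpha(n))S_ne_m\|\le\|(p_\alpha-\chi_\alpha(n))x_n\|.$$
Using $\mathfrak b>\omega_1$ again, choose $y_n=S_ne_{m_n}$ so that, for every $\alpha$, we have $\|(P_\alpha-\chi_\alpha(n))y_n\|<2^{1-n}$ for all but finitely many $n$. By taking $m_n$ large we also ensure that $|\langle y_n,y_l\rangle-\delta_{n,l}|<2^{-n}$ for $l\le n$. The class $v$ of the operator $e_n\mapsto y_n$ is then an isometry, and $\hat p_\alpha v=v\chi_\alpha$ for all $\alpha$.

By completeness $\beta=\sup_{\|x\|=1}\|v^*\sigma(x)\|$ is positive. Choose a unit vector $x$ such that $a=v^*\sigma(x)\in\Q$ satisfies $\|a\|^2>\beta^2/2$. We have $\chi_\alpha a=v^*\sigma(p_\alpha x)$ and $(1-\chi_\alpha)a=v^*\sigma((1-p_\alpha)x)$. Hence, for every $\alpha$,
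$$\min\{\|\chi_\alpha a\|^2,\|(1-\chi_\alpha)a\|^2\}\le\beta^2/2.$$
Take a contractive lift $\tilde a$ of $a$ and a weakly null sequence of unit vectors $z_k$ with $\|\tilde az_k\|\to\|a\|$. The measures $\nu_k(\{n\})=|\langle\tilde az_k,e_n\rangle|^2$ form an escaping sequence. Their masses tend to $\|a\|^2$, and $\limsup_k\nu_k(Y)\le\|\chi_Ya\|^2$ for all $Y\subseteq\N$. So for every $\alpha$, one of $\liminf_k\nu_k(Y_\alpha)$ and $\liminf_k\nu_k(\N\setminus Y_\alpha)$ is at least $\|a\|^2-\beta^2/2>0$. No $Y_\alpha$ resolves $(\nu_k)$, which is a contradiction.

Finally, $D_0$ has density at most $\omega_1$, and it is not separable by Theorem \ref{main}.
\end{proof}

\end{document}
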